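\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{The minimum density of monotone subwords over every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(s,k)$ be the limiting minimum density of monotone $k$-subwords in long words over a totally
ordered alphabet of size $s$. Yuster, who introduced this function, computed $f(2,k)$ and $f(3,3)$.
We determine its asymptotics for every fixed alphabet: as $k\to\infty$,
$$
f(s,k)=(C_s+o(1))\,k^{\frac2s\lfloor s^2/4\rfloor}\,s^{-k},
$$
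where $\log C_s$ is the value of an explicit entropy maximization problem. In particular,
$f(3,k)\sim 4.52...\cdot k^{4/3}3^{-k}$, and for every $s\ge3$ random words miss the minimum by a power
of $k$. We show that the same exponent governs all alphabets of size $s=o(k)$.
Finally, we prove that $f(s,k)^{1/k}\sim 1/k$, the rate that Myers' conjecture predicts for permutations,
if and only if $s/k\to\infty$.
\end{abstract}

\section{Introduction}

Write $\Sigma_s=\{0,\ldots,s-1\}$. A {\em $k$-subword} of a word $w\in(\Sigma_s)^n$ is a subsequence of
length $k$, and it is {\em monotone} if it is non-decreasing or non-increasing. Denote by $m(k,w)$ the
number of monotone $k$-subwords of $w$, and by $f(s,k,n)$ the least value of $m(k,w)/\binom nk$ over
$(\Sigma_s)^n$. By averaging, $f(s,k,n)$ is non-decreasing in $n$. Our subject is its limit $f(s,k)$.

The corresponding limit $g(k)$ for permutations is the counting version of the theorem of Erd\H{o}s and
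Szekeres \cite{ES}. Myers \cite{Myers} conjectured the exact minimum for permutations of every length,
which would give $g(k)=(k-1)^{-(k-1)}$, and he proved the case $k=3$. Balogh, Hu, Lidick\'y, Pikhurko,
Udvari and Volec \cite{BHL} obtained $g(4)=\frac1{27}$. Samotij and Sudakov \cite{SS} confirmed the
conjecture for large $k$ and lengths close to the Erd\H{o}s--Szekeres threshold.

The problem for words was posed by Yuster \cite{Yuster}. He proved that $f(2,k)=2k\cdot2^{-k}$ and
$f(3,3)=2-\sqrt2$, conjectured that certain {\em folded} words are optimal for $k=3$ and every $s$, and
showed that $f(s,k)-g(k)=\Theta_k(1/s)$ as $s\to\infty$. To our knowledge, the order of magnitude of $f(s,k)$
as a function of $k$ was not known for any $s\ge3$. Constant subwords on one side, and a uniformly random
word on the other, give
\begin{equation}\label{e:trivial}
s\cdot s^{-k}\le f(s,k)\le\left(2\binom{k+s-1}{s-1}-s\right)s^{-k}\;.
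\end{equation}
For fixed $s$ these bounds differ by a factor of order $k^{s-1}$, and for $s=2$ the upper bound is exact.

Our main result is an asymptotic formula for every fixed $s$. The exponent of $k$ in it is
$$
\theta_s=\frac2s\left\lfloor\frac{s^2}4\right\rfloor=
\begin{cases} s/2 & \text{if $s$ is even,}\\ (s^2-1)/(2s) & \text{if $s$ is odd.}\end{cases}
$$
To define the constant, let $c=(s-1)/2$ be the center of the alphabet. A {\em crossing staircase}
$\gamma:[0,1]\to\Sigma_s$ is given by letters $a,b$ with $(a-c)(b-c)\le0$ and by times
$0\le u_1\le\cdots\le u_r\le1$, where $r=r(\gamma)=|a-b|$. It starts at $a$ and moves one unit towards $b$
at each $u_i$. The set $\cP$ of crossing staircases is thus a finite disjoint union of simplices.
Let $d\gamma$ be the measure $du_1\cdots du_r$ on each of them (a unit mass if $r=0$).
A probability density $\varphi$ on $\cP$ is {\em balanced} if, under $\varphi$, the letter $\gamma(t)$ is
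uniform on $\Sigma_s$ for every $t\in[0,1]$. With natural logarithms throughout, put
$$
H(\varphi)=-\int_{\cP}\varphi\log\varphi\,d\gamma\;,\qquad
C_s=\sup\,\{e^{H(\varphi)}:\varphi\text{ is balanced}\}\;.
$$

\begin{theorem}\label{t:fixed}
For every fixed $s\ge2$ we have $0<C_s<\infty$ and, as $k\to\infty$,
$$
f(s,k)=(C_s+o(1))\,k^{\theta_s}s^{-k}\;.
$$
\end{theorem}

Since $\theta_s<s-1$ for $s\ge3$, the binary alphabet is the only one for which random words have the
right order of magnitude. We have $C_2=2$, in agreement with Yuster's formula. The entropy problem can also
be solved in closed form for three letters.

\begin{corollary}\label{c:ternary}
Let $\xi=1.8414...$ be the positive root of $\xi+e^{-\xi}=2$. Then
$$
f(3,k)=(C_3+o(1))\,k^{4/3}3^{-k}\;,\qquad C_3=3\,(e^\xi/\xi)^{1/3}=4.52...\;.
$$
\end{corollary}

Here is where the exponent comes from. Any word can be split into $s$ monotone pieces, about half of them
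rising and half falling, by letting each rising piece exchange letters once with each falling piece.
There are $\lfloor s^2/4\rfloor$ exchanges. In a near-optimal word each of them can be placed in about $k$
essentially different ways, and each serves two of the $s$ pieces. The matching words are folded in the
spirit of \cite{Yuster}, with the central letters in excess near both ends. However, the fold occupies
only a fraction $\Theta(\log k/k)$ of the word, and the rest is an almost uniform mixture of all letters.

We next let the alphabet grow with $k$. The exponent $\theta_s$ remains correct as long as $s=o(k)$.

\begin{theorem}\label{t:uniform}
Let $s\ge2$, $k\ge16s$ and $L=\log(k/s)$. Then, with an absolute implied constant,
$$
f(s,k)=s^{-k}\exp\bigl(\theta_sL+O(s\log L)\bigr)\;.
$$
\end{theorem}

Our last theorem tells how many letters are needed to reach the rate $1/k$ of Myers' construction.

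\begin{theorem}\label{t:large}
Let $k\to\infty$ and $s=s(k)\ge k$. Then
$$
k\,f(s,k)^{1/k}\ge\frac{1+\sqrt{1+k/s}}{2}-o(1)\;,
$$
and if $s/k\to\infty$, then $k\,f(s,k)^{1/k}\to1$.
\end{theorem}

As $f(s,k)$ is non-increasing in $s$, it follows that $f(s,k)^{1/k}\sim1/k$ if and only if $s/k\to\infty$.
Together with Theorem \ref{t:uniform}, this gives $f(s,k)^{1/k}\sim1/\min\{s,k\}$ whenever $s/k$ tends to
$0$ or to $\infty$. We do not determine the limit when $s/k$ tends to a positive constant, and we have no
closed form for $C_s$ when $s\ge4$. Our results are asymptotic in $k$, so they do not settle the exact
conjectures of \cite{Myers,Yuster}.

Section \ref{sec:prelim} passes to a continuous model, dualizes the entropy problem, and computes $C_2$ and
$C_3$. The upper bounds of Theorems \ref{t:fixed} and \ref{t:uniform} come from one construction, given in
Section \ref{sec:construction}. Their lower bounds are proved in Section \ref{sec:lower}.
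Theorem \ref{t:large} is proved in Section \ref{sec:large}.

\section{Profiles and staircases}\label{sec:prelim}

From now on $\theta=\theta_s$.

\subsection{Profiles}

We use the standard limit objects for words; see H\`an, Kiwi and Pavez-Sign\'e \cite{HKP}, and see Kenyon
\cite{Kenyon} for variational problems on binary patterns in this model.
A {\em profile} is a tuple $p=(p_a)_{a\in\Sigma_s}$ of nonnegative measurable functions on $[0,1]$ with sum
$1$. Put $F_a(t)=\int_0^tp_a$, and let $\mu$ be the probability measure on $[0,1]\times\Sigma_s$ with density
$p_a(t)$. The point $(t,a)$ has {\em time} $t$ and {\em letter} $a$.

A {\em $k$-sample} consists of $k$ independent points with law $\mu$, listed in order of time. Let $I_k$, $D_k$
and $\mon_k(p)$ be the probabilities that its letters are non-decreasing, non-increasing and monotone,
respectively. Write $x\nearrow y$ (respectively, $x\searrow y$) if $x$ is earlier than $y$ and the letter of
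$x$ is at most (respectively, at least) that of $y$. Both relations are transitive, and
$I_k/k!=\mu^k\{x_1\nearrow\cdots\nearrow x_k\}$, with the analogous formula for $D_k$.

\begin{lemma}\label{l:profile}
$f(s,k)=\inf_p\mon_k(p)$.
\end{lemma}
\begin{proof}
A word $w$ of length $n$ defines a profile in which the $i$th interval of length $1/n$ carries the letter
$w_i$. For this profile, $|\mon_k(p)-m(k,w)/\binom nk|\le\binom k2/n$. Conversely, if $w$ is the word of an
$n$-sample from any profile $p$, then $\E\,m(k,w)/\binom nk=\mon_k(p)$.
\end{proof}

A {\em staircase} is a monotone step function $\gamma:[0,1]\to\Sigma_s$. Its {\em mass} is
\begin{equation}\label{e:mass}
M(\gamma)=\int_0^1p_{\gamma(t)}(t)\,dt=F_{\gamma(1)}(1)+\sum\bigl(F_a(t)-F_b(t)\bigr)\;,
\end{equation}
where the sum is over the jumps of $\gamma$, from a letter $a$ to a letter $b$ at a time $t$.
A sample lying on the graph of $\gamma$ is monotone, so
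\begin{equation}\label{e:heavy}
M(\gamma)^k\le\mon_k(p)\;.
\end{equation}

Let $E_{ab}$ be the event that the $k$-sample is monotone, starts with $a$, ends with $b$, and contains every
letter between them. These events are pairwise disjoint. Let $r=|a-b|<k$. For $t_1<\cdots<t_r$, let $\gamma$ go
from $a$ to $b$ by unit jumps at the times $t_i$, and let $b_i$ be the larger of the two letters at the $i$th jump.
Let $M_0(\gamma)$ be the mass of the part of $\gamma$ that carries the letter $\min\{a,b\}$. Then
\begin{equation}\label{e:mark}
\Pr(E_{ab})=\frac{k!}{(k-r)!}\int_{t_1<\cdots<t_r}
\Bigl(M(\gamma)^{k-r}-(M(\gamma)-M_0(\gamma))^{k-r}\Bigr)\prod_{i=1}^rp_{b_i}(t_i)\,dt_i\;.
\end{equation}
Indeed, mark the first occurrence of each $b_i$ if $a<b$, and the last occurrence if $a>b$. The unmarked points
must lie on $\gamma$, and at least one of them must have the letter $\min\{a,b\}$.
Note that a jump between $b-1$ and $b$ has the same weight $p_b$ in both directions.

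\subsection{Balanced densities}

We use Gibbs' inequality: for a bounded function $\psi$ and a probability density $\varphi$ on $\cP$,
\begin{equation}\label{e:gibbs}
H(\varphi)+\E_\varphi\psi\le\log\int_{\cP}e^\psi\,d\gamma\;,
\end{equation}
with equality when $\varphi$ is proportional to $e^\psi$. Taking $\psi=0$ shows that $C_s<\infty$.

\begin{lemma}\label{l:balanced}
There is a bounded balanced density, so $C_s>0$. Every balanced density has the following properties.
\begin{enumerate}
\item[(i)] $\E\,r(\gamma)=\theta$.
\item[(ii)] For $1\le b\le s-1$ and $u\in[0,1]$, a jump from $b-1$ to $b$ by time $u$ is exactly as likely as a
jump from $b$ to $b-1$ by time $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=\lceil s/2\rceil$. For $0\le i<h$ place a rising token $i$ on the letter $h-1-i$, and for $0\le j<s-h$
place a falling token $j$ on the letter $h+j$. Let rising token $i$ and falling token $j$ exchange places at a
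time chosen uniformly from $[\frac{i+j}s,\frac{i+j+1}s]$, independently for all pairs. Just before this exchange
they occupy the adjacent letters $h-1-i+j$ and $h-i+j$. Thus every token follows a crossing staircase, and at all
times each letter carries one token. The trajectory of a uniformly chosen token has a bounded balanced density.

For (i), note that $r(\gamma)=|\gamma(0)-c|+|\gamma(1)-c|$ and $\sum_a|a-c|=\lfloor s^2/4\rfloor$.
The difference of the two probabilities in (ii) is $\Pr(\gamma(u)\ge b)-\Pr(\gamma(0)\ge b)=0$.
\end{proof}

Let $\cQ$ be the Hilbert space of all $q=(q_a)\in L^2([0,1];\mathbb R^s)$ with $\sum_aq_a=0$, and define
$$
q(\gamma)=\int_0^1q_{\gamma(t)}(t)\,dt\;,\qquad Z(q)=\int_{\cP}e^{q(\gamma)}\,d\gamma\;.
$$

\begin{lemma}\label{l:dual}
$C_s$ is the infimum of $Z(q)$ over all bounded $q\in\cQ$.
\end{lemma}
\begin{proof}
As $|q(\gamma)|\le\|q\|$, the function $\log Z$ is Lipschitz on $\cQ$. Bounded functions are dense in $\cQ$,
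so we may take the infimum over all of $\cQ$. Put $z=\inf\log Z$. A balanced $\varphi$ has
$\E_\varphi q(\gamma)=0$ for all $q\in\cQ$, so \eqref{e:gibbs} gives $z\ge\log C_s>-\infty$.

For $\varepsilon>0$, the function $\log Z(q)+\varepsilon\|q\|^2$ is convex, continuous and coercive. Let
$q_\varepsilon$ minimize it, and let $\varphi_\varepsilon=e^{q_\varepsilon(\gamma)}/Z(q_\varepsilon)$.
Comparison with $q=0$ gives $\varepsilon\|q_\varepsilon\|^2\le\log Z(0)-z$, so
$\varepsilon\|q_\varepsilon\|\to0$ as $\varepsilon\to0$. Differentiating at the minimum gives
\begin{equation}\label{e:stationary}
\E_{\varphi_\varepsilon}q(\gamma)=-2\varepsilon\langle q_\varepsilon,q\rangle\qquad\text{for all }q\in\cQ\;.
\end{equation}
In particular, $H(\varphi_\varepsilon)=\log Z(q_\varepsilon)+2\varepsilon\|q_\varepsilon\|^2\ge z$.

Since $\cP$ is compact, the measures $\varphi_\varepsilon\,d\gamma$ converge weakly along some sequence
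$\varepsilon\to0$. Relative entropy is lower semicontinuous under weak convergence \cite[Section 6.2]{DZ}, so the
limit has a density $\varphi$ with $H(\varphi)\ge z$. Each $q(\gamma)$ is continuous in $\gamma$, so
\eqref{e:stationary} gives $\E_\varphi q(\gamma)=0$ for all $q\in\cQ$. Hence $\gamma(t)$ is uniform for almost
every $t$. The jump times have no atoms, so the law of $\gamma(t)$ is continuous in $t$, and $\varphi$ is
balanced. Thus $\log C_s\ge z$.
\end{proof}

\subsection{Binary and ternary alphabets}\label{subsec:small}

For $s=2$ the space $\cP$ consists of two unit intervals. The constant density $\frac12$ is balanced and has the
largest entropy of all densities, so $C_2=2$.

\begin{proof}[Proof of Corollary \ref{c:ternary}, given Theorem \ref{t:fixed}]
For $s=3$ let
$$
\psi(\gamma)=-\xi\,|\{t:\gamma(t)=1\}|-\bigl(\mathbf 1_{\gamma(0)=1}+\mathbf 1_{\gamma(1)=1}\bigr)\log\xi\;,
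$$
and weight $\cP$ by $e^\psi$. For every $t$,
$$
\xi^{-1}e^{-\xi t}+\int_0^te^{-\xi(t-u)}\,du=\xi^{-1}\;.
$$
Applying this before and after time $t$, we see that the non-decreasing staircases with $\gamma(t)=1$ have total
weight $\xi^{-2}$. So do the non-increasing ones. The constant staircase belongs to both families and has weight
$e^{-\xi}\xi^{-2}$. Hence the set $\{\gamma(t)=1\}$ has weight $(2-e^{-\xi})\xi^{-2}=1/\xi$ for every $t$.

The staircases starting at $0$ have weight $\int_0^1\xi^{-1}du=1/\xi$, and so do those starting at $2$.
Thus $\int e^\psi d\gamma=3/\xi$. By the symmetry between $0$ and $2$, the density proportional to $e^\psi$ is
balanced. Every balanced density has $\E\psi=-\xi/3-\frac23\log\xi$, so \eqref{e:gibbs} and its equality case give
$C_3=(3/\xi)\,e^{\xi/3}\xi^{2/3}=3(e^\xi/\xi)^{1/3}$.
\end{proof}

\section{A folded construction}\label{sec:construction}

Put $R=\lfloor c\rfloor$ and $N=\sum_{i=1}^R(s-2i)=\lfloor(s-1)^2/4\rfloor$. Checking both parities of $s$ gives
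\begin{equation}\label{e:theta}
\theta=s-1-2N/s\;.
\end{equation}
The construction has two parameters: a real $L$ with $0<L<k/s$, and a bounded $q\in\cQ$ with
$\max_a\|q_a\|_\infty\le k$. Let
$$
\ell=\frac L{sk}\;,\qquad\ell_0=\frac{1-2N\ell}s>0\;.
$$
Divide $[0,1]$ into consecutive intervals
$$
J_R^-,\ldots,J_1^-,\;J_0,\;J_1^+,\ldots,J_R^+\;.
$$
We call $J_i^-$ and $J_i^+$ the left and right {\em blocks}, and $J_0$ the {\em core}.
The block $J_i^\pm$ has length $(s-2i)\ell$ and carries the uniform distribution on the letters $i,\ldots,s-1-i$,
so each of these letters has mass $\ell$ in it. The core has length $s\ell_0$. On it we set
$p_a=(1+q_a(u)/k)/s$, where $u\in[0,1]$ is the linearly rescaled time.

Say that a non-decreasing sample has {\em type} $(a,b)$ if its largest letter in the left blocks is $a$ and its
smallest letter in the right blocks is $s-1-b$. We take $a=0$ if the left blocks contain no sample point, and $b=0$
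if the right blocks contain none. Let $r=s-1-a-b\ge0$. Such a sample can only use the left blocks with $i\le a$ and
the right blocks with $i\le b$. Its letters in the core form a non-decreasing word over $r+1$ given letters, and there
are at most $\binom{k+r}r$ such words of each length up to $k$.

\begin{lemma}\label{l:count}
Let $q=0$. Fix a type, a set of at most $j\le s-1$ blocks, and a family of words with at most $\Pi$ members of each
length. The probability that the $k$-sample is non-decreasing of this type, uses no other block, and spells a member
of the family in the core, is at most
$$
\Pi\,\bigl(e(L+1)\bigr)^s\,e^{(j-2N/s)L}\,s^{-k}\;.
$$
\end{lemma}
\begin{proof}
Prescribe the number of points in each interval, with $n^-$ in the left blocks, $n^+$ in the right blocks, and
$n=n^-+n^+$. Each possible sequence of letters then has probability $\ell^n\ell_0^{k-n}$ times the corresponding
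multinomial coefficient. The number of possible sequences is at most
$$
\Pi\binom{n^-+a}a\binom{n^++b}b\le\Pi\binom{n+a+b}{a+b}\le\Pi\,(L+1)^{s}(1+1/L)^n\;,
$$
where we used $\binom{n+m}mx^m(1-x)^n\le1$ with $m=a+b$ and $x=1/(L+1)$. By the multinomial theorem, the probability
is at most $\Pi(L+1)^s$ times
\[
\bigl(\ell_0+j\ell(1+1/L)\bigr)^k=s^{-k}\left(1+\frac{j+(j-2N/s)L}k\right)^k\le e^s\,e^{(j-2N/s)L}s^{-k}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:uniform}]
Take $q=0$ and $L=\log(k/s)$. For each type, apply Lemma \ref{l:count} with $j=a+b$ and
$\Pi=\binom{k+r}r\le(2k)^r/r!\le e^{2s}e^{rL}$. By \eqref{e:theta}, $r+j-2N/s=\theta$. There are at most $s^2$ types,
and $D_k=I_k$ by symmetry. Hence $\mon_k(p)\le s^{-k}\exp(\theta L+O(s\log L))$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:fixed}]
Fix $s$ and a bounded $q\in\cQ$, and take $L=\log k$. The presence of $q$ changes the density of each point by a
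factor $1+O(1/k)$, so Lemma \ref{l:count} still holds up to a constant factor.
Call a non-decreasing sample of type $(a,b)$ {\em regular} if
\begin{enumerate}
\item[(i)] $a\le R$ and $b\le R$;
\item[(ii)] all its letters in the left blocks equal $a$, and all its letters in the right blocks equal $s-1-b$;
\item[(iii)] each of the letters $a+1,\ldots,s-1-b$ occurs in the core.
\end{enumerate}
If (i) fails, then at most $a+b-1$ blocks can be used. The same holds if (ii) fails. For instance, if the first point
in the left blocks has a letter smaller than $a$, then it lies in some $J_i^-$ with $i\le a-1$, and so do all later
points in the left blocks. If (iii) fails, then $r\ge1$ and we may take $\Pi=O(k^{r-1})$. By Lemma \ref{l:count},
the irregular non-decreasing samples have total probability $O(k^{\theta-1}(\log k)^ss^{-k})$.

In a regular sample, mark the first occurrences of the $r$ letters in (iii). Their rescaled times determine a crossing
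staircase $\gamma$ from $a$ to $s-1-b$. Extend it by constants over the blocks. The other $k-r$ points lie on the extended
staircase, whose mass is
$$
M=(a+b)\ell+\ell_0\left(1+\frac{q(\gamma)}k\right)=\frac1s\left(1+\frac{(a+b-2N/s)\log k+q(\gamma)+o(1)}k\right).
$$
Each marked point has density $(1+o(1))/s$ in rescaled time. So the regular samples of type $(a,b)$ have probability at most
$$
(1+o(1))\,k^rs^{-r}\int M^{k-r}\,d\gamma=(1+o(1))\,k^\theta s^{-k}\int e^{q(\gamma)}\,d\gamma\;,
$$
where the integrals are over the simplex of $\cP$ with endpoints $a$ and $s-1-b$.

Non-increasing samples are treated in the same way, after reflecting the alphabet. If $r=0$, which requires $s$ to be odd,
the regular samples are constant with letter $c$. They are the same in both directions and are counted once. Hence each
simplex of $\cP$ arises exactly once, and $\mon_k(p)\le(Z(q)+o(1))k^\theta s^{-k}$.
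Lemmas \ref{l:profile} and \ref{l:dual} complete the proof.
\end{proof}

\section{Lower bounds for $f(s,k)$}\label{sec:lower}

\subsection{A fixed alphabet}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:fixed}]
Fix $s$ and a balanced density $\varphi$ of finite entropy, and let $\nu=\varphi\,d\gamma$. We show that
$\mon_k(p)\ge(e^{H(\varphi)}-o(1))k^\theta s^{-k}$, uniformly in the profile $p$.
As $\theta<s$, we may assume that $\mon_k(p)\le k^ss^{-k}$. Put $\eta=(\log k)/k$.

We first show that $p$ is close to uniform. By \eqref{e:heavy}, every staircase has mass at most $1/s+O(\eta)$.
Constant staircases and the identity $\sum_aF_a(1)=1$ give $F_a(1)=1/s+O(\eta)$ for all $a$. Staircases with a single jump,
of any size, then give $F_a(t)-F_b(t)\le O(\eta)$ for all $a,b,t$. Since $\sum_aF_a(t)=t$, we obtain
\begin{equation}\label{e:flat}
F_a(t)=t/s+O(\eta)\qquad\text{for all $a$ and $t$.}
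\end{equation}
Let $\tau_b(u)$ be the least $t$ with $F_b(t)=uF_b(1)$. The map $\tau_b$ carries the measure $F_b(1)\,du$ to $p_b(t)\,dt$,
and $\tau_b(u)=u+O(\eta)$ by \eqref{e:flat}.

Given $\gamma\in\cP$, move each jump between $b-1$ and $b$, in either direction, from its time $u$ to the time $\tau_b(u)$.
Let $\widetilde M(\gamma)$ be the right-hand side of \eqref{e:mass} evaluated at the new times. This makes sense even if
the new times are out of order. Such a jump contributes $(F_{b-1}-F_b)(\tau_b(u))$ if it goes up, and the negative of this
if it goes down. By Lemma \ref{l:balanced}(ii), these contributions cancel in expectation. As $\gamma(1)$ is uniform, it follows
that $\E_\nu\widetilde M=1/s$ exactly. Define
$$
X(\gamma)=k\bigl(s\widetilde M(\gamma)-1\bigr)\;,\qquad Y(\gamma)=X(\gamma)+r(\gamma)\log k\;.
$$
By \eqref{e:flat} and Lemma \ref{l:balanced}(i),
\begin{equation}\label{e:Y}
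|X|+|Y|=O(\log k)\quad\text{on }\cP\;,\qquad\E_\nu Y=\theta\log k\;.
\end{equation}

Let $\cG$ be the set of $\gamma\in\cP$ whose jump times are at distance at least $k^{-1/2}$ from each other and from $0$ and $1$.
The complement of $\cG$ has $d\gamma$-measure $O(k^{-1/2})$. Since $\varphi\log\varphi$ is integrable,
\begin{equation}\label{e:bad}
\nu(\cP\setminus\cG)\le O(k^{-1/4})+\frac4{\log k}\int_{\varphi>k^{1/4}}\varphi\log\varphi\,d\gamma=o\left(\frac1{\log k}\right).
\end{equation}
For $\gamma\in\cG$ and large $k$, the new jump times are in the correct order, and the resulting staircase has mass
$\widetilde M(\gamma)$. By \eqref{e:flat} it has $M_0\ge k^{-1/2}/(2s)$. Hence the difference of powers in \eqref{e:mark} is
$$
\bigl(1-e^{-\Omega(\sqrt k)}\bigr)\widetilde M^{k-r}=(1+o(1))\,s^{r-k}e^{X(\gamma)}\;.
$$
Substitute $t_i=\tau_{b_i}(u_i)$ in \eqref{e:mark}, and keep only the part of the integral that comes from $\cG$.
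The substitution contributes the factor $\prod_iF_{b_i}(1)=(1+o(1))s^{-r}$. Summing over the disjoint events $E_{ab}$ with
$(a-c)(b-c)\le0$, we obtain
$$
\mon_k(p)\ge(1-o(1))\,s^{-k}\int_{\cG}e^{Y}\,d\gamma\;.
$$
Finally, Jensen's inequality, \eqref{e:Y} and \eqref{e:bad} give
$$
\int_{\cG}e^Y\,d\gamma\ge\nu(\cG)\exp\bigl(\E_\nu[\,Y-\log\varphi\mid\cG\,]\bigr)
=\exp\bigl(\theta\log k+H(\varphi)+o(1)\bigr)\;.
$$
Taking the supremum over $\varphi$ finishes the proof of Theorem \ref{t:fixed}.
\end{proof}

\subsection{A growing alphabet}

When $s$ grows with $k$, the error in \eqref{e:flat} can exceed the time between consecutive jumps, and we need a different
argument. We first prove an inequality for generating functions. The recursion in its proof is a continuous form of the one
for Parikh matrices \cite{MSSY}, and is close to the one for the semi-discrete polymer of O'Connell and Yor \cite{OY}.
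All implied constants in this subsection are absolute, and $I_0=D_0=1$.

\begin{lemma}\label{l:area}
Let $K\ge16s$, $T=sK$ and $\Lambda=\log(K/s)$. For any profile, let
$$
A=\log\sum_{j\ge0}I_j\frac{T^j}{j!}\;,\qquad B=\log\sum_{j\ge0}D_j\frac{T^j}{j!}\;.
$$
Then $A+B\ge2K+2\theta\Lambda-O(s\log\Lambda)$.
\end{lemma}
\begin{proof}
By reflecting the alphabet, we may assume that $B\le A$. Put $\Phi_a=TF_a$. Let $U_a(t)$ be the sum over $j\ge0$ of $T^j$ times the
$\mu^j$-measure of the chains $x_1\nearrow\cdots\nearrow x_j$ with all times at most $t$ and all letters at most $a$.
Define $V_a(t)$ likewise, using $\searrow$ and letters at least $a$. Splitting off the last point of a chain gives
$$
dU_a=dU_{a-1}+U_a\,d\Phi_a\;,\qquad dV_a=dV_{a+1}+V_a\,d\Phi_a\;,
$$
where $U_{-1}=V_s=1$. The functions $\alpha_a=\log U_a$ and $\beta_a=\log V_a$ are absolutely continuous and non-decreasing, and they
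vanish at $0$. Also $\alpha_a\le A$ and $\beta_a\le B$. For $1\le b\le s-1$ put
$$
v_b=\alpha_b-\alpha_{b-1}\ge0\;,\qquad w_b=\beta_{b-1}-\beta_b\ge0\;.
$$
Let $X_a=\alpha_a-\Phi_a$ and $Y_a=\beta_a-\Phi_a$. The recursions say that $X_0=Y_{s-1}=0$ and
\begin{equation}\label{e:flux}
dX_b=e^{-v_b}\,d\alpha_{b-1}\;,\qquad dY_{b-1}=e^{-w_b}\,d\beta_b\;.
\end{equation}
So $X_a$ and $Y_a$ are non-decreasing, with $0\le X_a\le A-\Phi_a(1)$ and $0\le Y_a\le B-\Phi_a(1)$. In particular $B\ge K$. Put
$$
\Delta=A+B-2K\;,\qquad\Delta_a=A+B-2\Phi_a(1)\;,\qquad Q_a=\alpha_a-\beta_a-\tfrac12(A-B)\;.
$$
Then $\sum_a\Delta_a=s\Delta$, the function $Q_a$ is non-decreasing in $a$, and
\begin{equation}\label{e:Q}
|Q_a(t)|\le\Delta_a/2\;,\qquad X_a(1)+Y_a(1)\le\Delta_a\;.
\end{equation}

Let a bar denote the average over the indices $b-1$ and $b$, so that $\bar\alpha_b=(\alpha_{b-1}+\alpha_b)/2$, and so on. Consider
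$$
S_b=\int_0^1\bigl(v_b\,d\bar\beta_b+w_b\,d\bar\alpha_b\bigr)\;,
$$
which is the area between two consecutive curves $t\mapsto(\alpha_a(t),\beta_a(t))$. We estimate $\sum_b\omega_bS_b$ in two ways, where
$\omega_b=\min\{b,s-b\}$. Note that $\omega_b\le s/2$ and $\sum_b\omega_b=s\theta/2$.

For the upper estimate, $Q_b\,d\beta_b-Q_{b-1}\,d\beta_{b-1}=(v_b+w_b)\,d\bar\beta_b-\bar Q_b\,dw_b$. Integrating the last term by parts gives
$$
S_b=\int_0^1Q_b\,d\beta_b-\int_0^1Q_{b-1}\,d\beta_{b-1}+\bar Q_b(1)w_b(1)\;.
$$
For $a<a'$ the integrals telescope, and \eqref{e:Q} yields
$$
\sum_{a<b\le a'}S_b\le\frac{\Delta_{a'}}2\beta_{a'}(1)+\frac{\Delta_a}2\beta_a(1)
+\frac{\Delta_{a'}}2\bigl(\beta_a(1)-\beta_{a'}(1)\bigr)\le\frac{\Delta_a+\Delta_{a'}}2\,B\;.
$$
Sum this over the pairs $a<a'$ with $a+a'=s-1$. The index $b$ is covered $\omega_b$ times, so
\begin{equation}\label{e:up}
\sum_b\omega_bS_b\le sB\Delta/2\;.
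\end{equation}

For the lower estimate, note that $d\bar\alpha_b\ge d\bar\Phi_b$ and $d\bar\beta_b\ge d\bar\Phi_b$. By \eqref{e:flux},
$$
\int_0^1e^{-v_b}\,d\bar\Phi_b\le\int_0^1e^{-v_b}\bigl(d\alpha_{b-1}+\tfrac12dv_b\bigr)\le X_b(1)+\tfrac12\;,
$$
and similarly $\int_0^1e^{-w_b}d\bar\Phi_b\le Y_{b-1}(1)+\frac12$. For any $\lambda\ge0$ we have $v\ge\lambda-e^{\lambda-v}$, and hence
$$
S_b\ge\int_0^1(v_b+w_b)\,d\bar\Phi_b\ge2\lambda\bar\Phi_b(1)-e^\lambda\bigl(X_b(1)+Y_{b-1}(1)+1\bigr)\;.
$$
The numbers $B-\Phi_a(1)$ are nonnegative, and their sum $s(B-K)$ is at most $s\Delta/2$, because $B\le A$. Therefore
$\sum_b\omega_b\bar\Phi_b(1)\ge s\theta B/2-s^2\Delta/4$. With \eqref{e:Q}, this gives
$$
\sum_b\omega_bS_b\ge\lambda s\theta B-\tfrac12\lambda s^2\Delta-\tfrac12e^\lambda s^2(\Delta+1)
\ge\lambda s\theta B-e^\lambda s^2(\Delta+1)\;.
$$
Comparing with \eqref{e:up} and using $B\ge K$, we get $(\Delta+1)(1+2se^\lambda/K)\ge2\lambda\theta$.
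Choose $\lambda=\Lambda-\log\Lambda$. Then $(\Delta+1)(1+2/\Lambda)\ge2\theta(\Lambda-\log\Lambda)$, and the lemma follows.
\end{proof}

To extract a single coefficient we use Finner's inequality \cite{Finner}. It states that if $g_1,\ldots,g_m$ are nonnegative functions of
independent random variables, and each variable is used by at most $k$ of them, then $\E\prod_ig_i\le\prod_i(\E g_i^k)^{1/k}$.

\begin{lemma}\label{l:lengths}
Let $\rho=\mon_k(p)^{1/k}$. Then $I_j,D_j\le\rho^j$ for $j\ge k$, and $I_j,D_j\le\binom{k+s}s\rho^j$ for $j<k$.
\end{lemma}
\begin{proof}
For $j\ge k$, index $j$ independent points by $\mathbb Z_j$. Apply Finner's inequality to the indicators of the $j$ events that $k$
cyclically consecutive points form a monotone sample.

For $j<k$, there are at most $\binom{k+s}s$ words of length $j$ that are monotone in a given direction. The sample spells such a word
$a_1\cdots a_j$ with probability $j!\int_{t_1<\cdots<t_j}\prod_ip_{a_i}(t_i)\,dt_i$. Substitute successively
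$y_i=F_{a_i}(t_i)-F_{a_i}(t_{i-1})$, where $t_0=0$. The sum of the $y_i\ge0$ is at most the mass of a staircase, hence at most $\rho$
by \eqref{e:heavy}. So the integral is at most $\rho^j/j!$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:uniform}]
Write $\mon_k(p)=s^{-k}e^x$, so that $\rho=e^{x/k}/s$. By \eqref{e:trivial} we have $x\ge0$, and we may assume that $x\le sL$.
Let $\eta=sL/k=Le^{-L}$, which is less than $1/5$. Apply Lemma \ref{l:area} with $K=(1+5\sqrt\eta)k$, for which $\Lambda=L+O(1)$.

We have $\rho T=Ke^{x/k}\ge K$. By Chernoff's bound, a Poisson variable with mean $\rho T$ is smaller than $k$ with probability at most
$e^{-(K-k)^2/(2K)}\le e^{-3sL}$. On the other hand, $\binom{k+s}s\le(2ek/s)^s\le e^{2sL}$. By Lemma \ref{l:lengths}, the terms with $j<k$
and the terms with $j\ge k$ each contribute at most $e^{\rho T}$ to $e^A$, and likewise to $e^B$. Thus $A,B\le Ke^{x/k}+\log2$, and
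Lemma \ref{l:area} gives
$$
K\bigl(e^{x/k}-1\bigr)\ge\theta L-O(s\log L)\;.
$$
Since $x/k\le\eta$, the left-hand side is $x(1+O(\sqrt\eta))=x+O(sL^{3/2}e^{-L/2})=x+O(s)$. This proves Theorem \ref{t:uniform}.
\end{proof}

\section{$f(s,k)$ versus $k^{-k}$}\label{sec:large}

Theorem \ref{t:large} follows from the two lemmas of this section. The first adapts Seidenberg's proof \cite{Seidenberg} of the
Erd\H{o}s--Szekeres theorem, which labels each point by a pair of chain lengths. Labels that count only steps supported by many points were
used by Suk and Zeng \cite{SZ}. We choose the thresholds at random, and we gain from the fact that two equal letters are related in both directions.

\begin{lemma}\label{l:ties}
Let $k\to\infty$ along a sequence on which $k/s\to\kappa\in[0,1]$. If $y>0$ is a constant and there are profiles with $\mon_k(p)\le(y/k)^k$,
then $y\ge\frac12(1+\sqrt{1+\kappa})$.
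\end{lemma}
\begin{proof}
Fix $z>y$ and $\varepsilon\in(0,1)$ with $e^\varepsilon y<z$, and put $\lambda=k^2/z$. Given positive thresholds $h_1,\ldots,h_{k-1}$, let $P_0$
be the whole space and
$$
P_i=\bigl\{x:\mu\{x'\in P_{i-1}:x'\nearrow x\}\ge h_i\bigr\}\qquad(1\le i\le k-1)\;.
$$
By transitivity, $x\in P_i$ and $x\nearrow x''$ imply $x''\in P_i$. It follows that $P_i\subseteq P_{i-1}$.
Let $V_i(x)$ be the volume of the set of $(h_1,\ldots,h_i)$ for which $x\in P_i$. Integrating first over $h_i$ gives
$V_i(x)=\int_{x'\nearrow x}V_{i-1}(x')\,d\mu(x')$, with $V_0=1$. Hence
$$
\int\mu(P_{k-1})\,dh_1\cdots dh_{k-1}=I_k/k!\le(ey/k^2)^k\;.
$$
Now let the $h_i$ be independent exponential variables of rate $\lambda$. With probability $1-o(1)$ their sum is at least
$(1-\varepsilon)(k-1)/\lambda$, and on this event their joint density is at most $\lambda^{k-1}e^{-(1-\varepsilon)(k-1)}$. Therefore
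$$
\E\,\mu(P_{k-1})\le o(1)+O\bigl((e^\varepsilon y/z)^k\bigr)=o(1)\;.
$$
Define $P'_j$ in the same way from $\searrow$, using independent thresholds $h'_j$. For $0\le i,j\le k-2$, let
$$
C_{ij}=(P_i\setminus P_{i+1})\cap(P'_j\setminus P'_{j+1})\;.
$$
The total measure $m$ of these disjoint cells satisfies $\E\,m=1-o(1)$.

Fix $i,j$ and condition on $h_1,\ldots,h_i,h'_1,\ldots,h'_j$, which determine $S=P_i\cap P'_j$. For $x\in S$, let $\pi(x)$ be the measure of the
points of $S$ earlier than $x$, and let $\chi(x)$ be the measure of those among them that have the letter of $x$. Then
$$
\mu\{x'\in S:x'\nearrow x\}+\mu\{x'\in S:x'\searrow x\}=\pi(x)+\chi(x)\;,
$$
so $x\in C_{ij}$ with conditional probability at most $e^{-\lambda(\pi(x)+\chi(x))}$. Time has no atoms, so $\pi$ carries $\mu|_S$ to Lebesgue
measure on $[0,\mu(S)]$. Consequently,
\begin{equation}\label{e:cell}
\E\int_{C_{ij}}(1+\lambda\chi)\,d\mu\le\E\int_Se^{-\lambda\pi}\,d\mu\le\frac1\lambda\;.
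\end{equation}
Let $C_{ij}^a$ be the part of $C_{ij}$ with letter $a$. Then $\int_{C_{ij}}\chi\,d\mu\ge\frac12\sum_a\mu(C_{ij}^a)^2$. Along a fixed letter, both
indices $i$ and $j$ are non-decreasing in time, so at most $2ks$ of the sets $C_{ij}^a$ are nonempty. Summing \eqref{e:cell} over the cells and
applying the Cauchy--Schwarz inequality, we get
$$
\E\left[m+\frac{\lambda m^2}{4ks}\right]\le\frac{k^2}\lambda=z\;.
$$
In the limit this reads $1+\kappa/(4z)\le z$, that is, $z\ge\frac12(1+\sqrt{1+\kappa})$. Now let $z$ decrease to $y$.
\end{proof}

Myers' construction has $k-1$ increasing runs on disjoint ranges of values. For the upper bound we use slightly fewer runs and let their ranges
overlap heavily, so that every letter is spread thinly over many runs.

\begin{lemma}\label{l:tilted}
For every $\varepsilon\in(0,1)$ there is $\sigma_0$ such that, as $k\to\infty$ with $s\ge\sigma_0k$,
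$$
k\,f(s,k)^{1/k}\le\frac{1+\varepsilon}{1-\varepsilon}+o(1)\;.
$$
\end{lemma}
\begin{proof}
Choose $W\ge1$ with $2\sum_{n\ge1}e^{1-nW}\le\varepsilon$, and let $\sigma_0=(12W)^{1/\varepsilon}$. Put $\sigma=s/k$,
$j=\lfloor(1-\varepsilon)k\rfloor$ and $\zeta=(W+1)/s\le1/k$. Choose $i\in\{0,\ldots,j-1\}$ and $u\in(0,1)$ uniformly and independently, and give
the point $(i,u)$
$$
\text{time}\quad u+iW/k\qquad\text{and letter}\quad\bigl\lfloor(u+W-iW/k)/\zeta\bigr\rfloor\in\Sigma_s\;.
$$
Reparametrizing time by its distribution function turns this law into a profile. For points $x=(i,u)$ and $x'=(i+n,u+\delta)$, we bound a weighted
measure of the possible successors $x'$ of a given $x$.

If $x\nearrow x'$, then $\delta>-nW/k$ and $\delta>nW/k-\zeta$. So $\delta>0$ when $n=0$, and $\delta>(|n|W-1)/k$ otherwise. Hence
$$
\int_{x\nearrow x'}e^{-k\delta}\,d\mu(x')\le\frac1{jk}\Bigl(1+2\sum_{n\ge1}e^{1-nW}\Bigr)\le\frac{1+\varepsilon}{jk}\;.
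$$
Along a chain the increments $\delta$ add up to at most $1$. Therefore $I_k/k!\le e^k\bigl((1+\varepsilon)/(jk)\bigr)^{k-1}$.

If $x\searrow x'$, then $-nW/k<\delta<nW/k+\zeta$, which forces $n\ge0$. As $\sigma\ge2$ and $\zeta\le2W/(\sigma k)$,
$$
\int_{x\searrow x'}\sigma^{-n}\,d\mu(x')\le\frac1j\sum_{n\ge0}\sigma^{-n}\left(\frac{2nW}k+\zeta\right)\le\frac{12W}{\sigma jk}\;.
$$
Along a chain the increments $n$ add up to at most $j-1$. Therefore
$$
D_k/k!\le\sigma^{j-k}\left(\frac{12W}{jk}\right)^{k-1}\le\left(\frac1{jk}\right)^{k-1},
$$
since $\sigma^{k-j}\ge\sigma^{\varepsilon k}\ge(12W)^k$. Altogether
$f(s,k)\le2\,k!\,e^k\bigl((1+\varepsilon)/(jk)\bigr)^{k-1}$, and Stirling's formula gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
If the first assertion failed, we could pass to a subsequence on which $k/s\to\kappa$ and $k\,f(s,k)^{1/k}<y$ for a constant
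$y<\frac12(1+\sqrt{1+\kappa})$. This contradicts Lemmas \ref{l:profile} and \ref{l:ties}. The second assertion follows from the first together
with Lemma \ref{l:tilted}.
\end{proof}

\end{document}
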